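# A short proof, and a correction, of the Konyagin–Lev theorem on perfect bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konyagin and Lev stated that an infinite abelian group $G$ with $|2G|=|G|$ has a perfect additive basis unless it is the direct sum of a group of exponent 3 and the group of order 2. They also showed that the excluded groups have no perfect basis, but have a basis with at most two representations of each element. The first statement overlooks a family of counterexamples of exponent 4. We prove the corrected theorem, including every true case of the original, by one short greedy construction. It uses no fields, structure theory or auxiliary lemmas.

## 1. Background and result

Let $G$ be an abelian group. For $X\subseteq G$ write $nX=\{nx:x\in X\}$, and let $G[n]=\{x\in G:nx=0\}$. A *representation* of $z$ by a set $S\subseteq G$ is an unordered pair of elements of $S$, possibly equal, with sum $z$. The set $S$ is a *basis* if every element of $G$ has a representation, and a *perfect basis* if every element has exactly one. These are the notions of basis and perfect basis used in [1]. As there, we assume the axiom of choice.

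Nathanson constructed perfect bases in $\mathbb Z$ [2], and in every countable abelian group with $12G$ infinite [3, Theorem 4]. The paper [3] extends earlier work of Puš [4]. A more recent result [5, Theorem 3.1] covers infinite groups in which $G[2]$ and $G[3]$ both have cardinality less than $|G|$. The general statement is the main theorem of Konyagin and Lev.

> **Statement of [1, Theorem 1].** Let $G$ be an infinite abelian group with $|2G|=|G|$.
>
> (i) If $G$ is not the direct sum of a group of exponent 3 and the group of order 2, then $G$ has a perfect basis.
>
> (ii) If $G$ is such a direct sum, then it has no perfect basis, but it has a basis with at most two representations of each element.

**Part (i) is false as stated.** The group
$$\mathbb Z_2\oplus\mathbb Z_4\oplus\mathbb Z_4\oplus\mathbb Z_4\oplus\cdots$$
satisfies its hypotheses, but has no perfect basis, by the first argument in Section 2. The gap is in the recursive step of [1]. Two elements $s,t$ are adjoined there, and the conditions (a)–(e) imposed on them do not exclude $s+s=t+t$. The correct statement is as follows.

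**Theorem.** *Let $G$ be an infinite abelian group with $|2G|=|G|$.*

**(a)** *$G$ has a basis with at most two representations of each element.*

**(b)** *$G$ has a perfect basis if and only if neither of the following holds:*

- **(E3)** $|3G|=2$;
- **(E4)** $4G=0$ *and* $G[2]\not\subseteq 2G$.

Condition (E3) describes exactly the exceptional groups of [1]. Those groups clearly satisfy it. Conversely, if $3G=\{0,h\}$ with $h\ne0$, then $3h=h$. Multiplication by 3 is therefore a projection, and $G=G[3]\oplus\{0,h\}$.

Thus the Theorem contains all of (ii). It proves (i) for every group not satisfying (E4), and refutes (i) for every group satisfying (E4). By part (a), the conclusion of [1] that these groups all have bases with bounded representation function remains valid.

**What is new.** The family (E4) appears to be new, and the proof is simpler. The argument of [1], the only earlier one in this generality that I know of, uses three constructions:

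1. For exponent 3, it identifies $G$ with $\mathbb F\times\mathbb F$, for an algebraically closed field $\mathbb F$ of the right cardinality, and takes a parabola.
2. For (E3), it takes two translates of that parabola.
3. For the other groups, it uses a transfinite recursion, supported by a lemma on simultaneously avoiding prescribed values of $2x$ and $3x$.

Here one recursion handles all groups, and both lemmas of [1] disappear. Sorting the sums created at a step into five sets proves (a) immediately. It also reduces (b) to one condition on $3x$ and one on $4x$. According to the size of $G[3]$, one of these two conditions is easy to meet, and the other accounts for one family of exceptions.

The step of adjoining $x$ and $g-x$ is standard [1, 3]. From [1] I also take the obstruction for (E3), and the idea of keeping the chosen elements apart while varying $x$ in a coset of $G[3]$. Here they need only be kept apart with respect to a fixed three-element set.

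## 2. The exceptional groups have no perfect basis

Let $S$ be any basis of $G$.

Suppose (E4) holds. Take $h\in G[2]\setminus 2G$ and write $h=x+y$ with $x,y\in S$. Then $x\ne y$, since $h\notin 2G$. But $2x-2y=2h-4y=0$, so $x+x=y+y$, and $S$ is not perfect.

Suppose (E3) holds, with $3G=\{0,h\}$. Translating $S$, we may assume $0\in S$. Write $h=x+y$ with $x,y\in S$. Since $3x+3y=3h=h$, we may assume $3x=h$ and $3y=0$. Then $x\neq y$ and $x+x=h-x=y+0$, so $S$ is not perfect.

## 3. The construction, and the proof of (a)

Put $\kappa=|G|$, and call a set *small* if its cardinality is less than $\kappa$. The union, sum and difference of two small subsets of $G$ are small.

Enumerate $G$ as $(g_\alpha)_{\alpha<\kappa}$, viewing $\kappa$ as an initial ordinal. At stage $\alpha$, put $g=g_\alpha$ and let $S$ be the set of elements chosen at earlier stages. If $g\in S+S$, do nothing. Otherwise make a *step*: choose $x\in G$, and adjoin $x$ and $y=g-x$ to $S$. The set $S$ is small at every stage, since $|S|\le2|\alpha|$. The set of all chosen elements is a basis.

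This basis has at most $r$ representations of each element, provided that every step has the following property.

> $(P_r)$ No element of $S+S$ gains a representation, and every other element gains at most $r$.

Indeed, every representation appears at some step, and $(P_r)$ forces all representations of a given element to appear at the same step.

After a step, the sums of two elements make up five sets $R_k=kx+C_k$, where the $C_k$ are small and do not depend on $x$:

| $k$ | $-2$ | $-1$ | $0$ | $1$ | $2$ |
|---|---|---|---|---|---|
| $R_k$ | $\{y+y\}$ | $y+S$ | $(S+S)\cup\{x+y\}$ | $x+S$ | $\{x+x\}$ |
| $C_k$ | $\{2g\}$ | $g+S$ | $(S+S)\cup\{g\}$ | $S$ | $\{0\}$ |

Each column gives any element at most one new representation. The middle column gives one only to $g$, which is not in $S+S$. Also,
$$R_i\cap R_j\ne\varnothing\iff (i-j)x\in C_j-C_i .$$
Let $A$ be a small set containing all the sets $2(C_j-C_{j+1})$ and $C_j-C_{j+2}$. Since $|2G|=\kappa$, we can choose $x$ with
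$$2x\notin A. \tag{1}$$
Then $R_i\cap R_j=\varnothing$ whenever $|i-j|$ is 1 or 2. So $R_0$ meets none of the other four sets. Moreover no three of the sets have a common element, since among any three of the indices some two differ by at most 2. Hence (1) implies $(P_2)$, and **(a) is proved**.

## 4. The proof of (b)

By Section 2, it remains to achieve $(P_1)$ at every step when neither (E3) nor (E4) holds.

Under (1), only the index pairs $(2,-1)$, $(1,-2)$ and $(2,-2)$ can give an intersection. So the five sets are pairwise disjoint, and $(P_1)$ holds, if $x$ satisfies (1) together with
$$3x\notin B:=(g+S)\cup(2g-S), \tag{2}$$
$$4x\ne2g. \tag{3}$$
We are free to enlarge $A$, as long as it stays small.

### Case 1: $G[3]$ is small

The elements $x$ violating (2) number at most $|B|\,|G[3]|<\kappa$. Add their doubles to $A$, so that (1) implies (2). We are done if some $x$ satisfies both (1) and (3).

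Suppose none does. Given any $u\in G$, choose $x$ with $2x\notin A\cup(A-2u)$. Both $x$ and $x+u$ satisfy (1), so
$$4x=2g=4(x+u).$$
Thus $4G=0$, and hence $2g=0$. As (E4) fails, $g\in2G$. Since $G[2]\supseteq 2G$, the equation $2x=g$ has $\kappa$ solutions.

For this step, disregard (1)–(3) and choose a solution $x\notin C_0-S$. Then $y=x$, so the only new representations are $x+x=g$ and $x+a$ for $a\in S$. Their sums are distinct and lie outside $S+S$, because $g\notin S+S$ and $x+S$ misses $C_0$. So $(P_1)$ holds.

### Case 2: $|G[3]|=\kappa$

It suffices to find one element $d\in3G\setminus B$. Indeed, the equation $3x=d$ then has $\kappa$ solutions, all satisfying (2). For these solutions
$$2x=d-x\qquad\text{and}\qquad 4x=d+x,$$
so only a small set of them violate (1) or (3).

If $3G=0$, take $d=0$. Here $2g=-g$, so $0\in B$ would mean $-g\in S$. This would give $g=(-g)+(-g)\in S+S$, which is false.

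Otherwise $|3G|\ge3$, as (E3) fails. Before starting the recursion, fix a three-element set $D\subseteq3G$ and put $E=D-D$. At every step, add to $A$ the small sets
$$2(S+E),\qquad 2(g-S-E),\qquad g+E.$$
Then (1) gives $x,y\notin S+E$ and $x-y\notin E$. Since $E=-E$, it follows that no two distinct chosen elements ever differ by an element of $E$. Hence each of $g+S$ and $2g-S$ contains at most one element of $D$. Some element $d$ of $D$ therefore lies outside $B$, as required.

This proves the Theorem. $\blacksquare$

## 5. Remarks

**The classification is complete.** As observed in [1], the hypothesis $|2G|=|G|$ is necessary. A basis $S$ of an infinite group has $|S|=|G|$. If each element has at most two representations, then $s\mapsto2s$ is at most two-to-one on $S$, so $|2G|=|G|$. The Theorem therefore determines all infinite abelian groups that have a perfect basis.

**Neither device in Section 4 can simply be omitted.** In an infinite direct sum of copies of $\mathbb Z_4$, the equation $x+y=g$ with $2g=0$ implies $2x=2y$. A perfect basis must therefore represent such a $g$ with $x=y$, as in Case 1.

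For Case 2, let $G=F\oplus\langle e\rangle$, where $F$ is infinite of exponent 3 and $e$ has order 4. The set $S=\{0,e\}$ has distinct pair sums, and $g=3e$ is not among them. Here $B=3G$, so (2) fails for every $x$, and $x=y$ is impossible because $g\notin2G$. Thus $S$ lies in no perfect basis, although $G$ has one. The set $E$ keeps the recursion away from such dead ends.
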